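\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1}}

\begin{document}

\title[Oscillations in randomized load balancing]{Self-sustained oscillations and failure of asymptotic independence for a randomized load balancing model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a large network of queues in which each job joins the shortest of $D$ queues chosen at random. Bramson, Lu and Prabhakar conjectured that, for every service time distribution and every local service discipline, the queues become independent in equilibrium as their number tends to infinity.

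We disprove this conjecture for every large $D$. The service times are bounded and may have a smooth density. The discipline is earliest deadline first, with deadlines arbitrarily close to those that give first in first out. The stationary fraction of busy servers keeps oscillating, and the covariance of two queues stays bounded away from zero.

The proof reduces the network to a time elapsed equation. We analyze that equation by the spectral method that Mischler, Qui\~ninao and Weng used for neuron networks, and we conclude by comparing two large deviation costs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A simple way to share work among many servers is to let each incoming job inspect a few of them and join the one with the fewest jobs. In the \emph{supermarket model}, there are $N$ servers of unit speed, each with its own queue. Jobs arrive as a Poisson process of rate proportional to $N$ and have independent, identically distributed sizes. Each job samples $D\ge2$ queues uniformly and joins the shortest one, with ties broken uniformly. We sample with replacement; the other convention is covered in Section~\ref{sec:construction}. All servers use the same non-idling discipline, which is \emph{local}: it only depends on the jobs of that queue.

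We write $Q_i(t)$ for the number of jobs at server $i$, $\rho$ for the load per server, and
\[
X(t):=\frac1N\,\#\{i:\ Q_i(t)\ge1\}
\]
for the activity of the network. Bramson \cite{B} proved that for $\rho<1$ the network is positive Harris recurrent under any non-idling discipline. It thus has a unique stationary law, which is exchangeable.

For exponential sizes, the limit $N\to\infty$ was described by Vvedenskaya, Dobrushin and Karpelevich \cite{VDK} and by Mitzenmacher \cite{Mi}, and Graham \cite{G} proved that the queues become independent in equilibrium. The theory for general sizes rests on the following conjecture, known as the \emph{ansatz} of Bramson, Lu and Prabhakar \cite{BLP1,BLP2}.

\smallskip
\emph{For every $D\ge2$, every size distribution with finite mean, every local discipline and every $\rho<1$, the stationary law of any fixed number of queues converges to a product measure as $N\to\infty$. Its marginal is the unique equilibrium of the associated mean field (cavity) queue.}
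\smallskip

In \cite{BLP2} this is proved for first in first out (FIFO) service with a decreasing hazard rate, and for any discipline when the load is small and the sizes have two moments. It is also proved there for routing by workload instead of queue length; see \cite{SS} for extensions of that case. For FIFO with general sizes, the mean field limit on finite time intervals is an age structured system \cite{AR}, whose steady states are studied in \cite{AgR}. To our knowledge, no counterexample was known. The aim of this paper is to give one.

\medskip
We use two kinds of jobs. Given $k\in(2,3)$ and a large integer $D$, we define $\alpha$, $M$ and $\varepsilon$ by
\begin{equation}\label{eq:param}
D\alpha^{D+1}=k,\qquad M:=D^2,\qquad \varepsilon:=D^{-13}.
\end{equation}

$\bullet$ \emph{Long jobs} arrive at rate $\alpha N$. Their sizes have an arbitrary law $G_1$ on $[1,1+\varepsilon]$.

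$\bullet$ \emph{Short jobs} arrive at rate $MN$. Their sizes have an arbitrary law $G_0$ on $(0,\varepsilon]$.

\noindent
This is the supermarket model with size distribution $(\alpha G_1+MG_0)/(\alpha+M)$, whose mean can be set to $1$ by a change of time unit. None of these data depends on $N$. As $D\to\infty$ we have
\begin{equation}\label{eq:load}
1-\alpha\sim D^{-1}\log D,\qquad 0\le\rho-\alpha\le 2D^{-11},
\end{equation}
so that $\rho<1$ for large $D$.

On the discipline we make two assumptions, which involve a small parameter $\beta>0$. An interrupted job always resumes where it stopped.
\begin{itemize}
\item[{\bf(H1)}] Suppose that a short job joins a queue whose only job is long and arrived less than $\beta/2$ ago. Then the short job has the whole server until it is finished or another job arrives.
\item[{\bf(H2)}] A long job that has received $2\beta$ units of service has the whole server until it is finished.
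\end{itemize}
The main example is preemptive \emph{earliest deadline first}, where a job of size $S$ arriving at time $a$ has deadline $a+\beta S$. Indeed, (H1) follows from $\beta/2+\beta\varepsilon<\beta$. For (H2), a long job that is in service $2\beta$ or more after its arrival has an earlier deadline than all other present and future jobs. The value $\beta=0$ gives FIFO.

A second example ignores the sizes. It is last in first out service in which a newcomer interrupts the job in service only if that job has received less than $\beta$. This is a discretionary preemption rule in the spirit of \cite{ABN}.

\medskip
Let us describe the mechanism informally. We say that a long job \emph{overflows} if it joins a busy server. This happens at rate $N\alpha X^D\approx Nke^U/D$, where
\[
U(t):=D\,(X(t)-\alpha).
\]
The short jobs bring almost no work, but they get stuck behind long jobs that started some time ago. The shortest busy queues are therefore those whose long job has just started. An overflow at time $t$ then leaves one more server idle during $(t,t+1)$, and keeps one more server busy during $(t+1,t+2)$. With $w:={\bf 1}_{[0,1)}-{\bf 1}_{[1,2)}$, this suggests the time elapsed model
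\[
\partial_tf+\partial_xf=0,\qquad f(t,0)=e^{u(t)}-1,\qquad u(t)=\xi(t)-k\int_0^2w(x)f(t,x)\,dx .
\]
Here $x$ is the time since an overflow and $\xi$ accounts for the fluctuations of the arrivals. Starting from the steady state $f=0$, the model reads
\begin{equation}\label{eq:lim}
u(t)=\xi(t)-k\int_0^2w(s)\big(e^{u(t-s)}-1\big)\,ds\quad(t\ge0),\qquad u(t)=0\quad(t<0).
\end{equation}

The first result says that an arbitrarily small input starts an oscillation which inputs of a fixed size cannot stop. We set $h(t):=(1-|t-1|)_+$.

\begin{theo}\label{th:det}
There exist $k\in(2,3)$ and $\eta,\sigma_0\in(0,1)$ such that, for every $\sigma\in(0,\sigma_0)$, there is $T\ge2$ with the following property. Let $u$ and $\xi$ be bounded measurable functions satisfying \eqref{eq:lim} at every point of an interval $[0,t_*]$. Assume that on this interval
\[
|\xi(t)-\sigma h(t)|\le\sigma^2\ \hbox{ for } t\le T,\qquad |\xi(t)|\le\eta\ \hbox{ for } t>T.
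\]
Then $|u|\le1/2$ on $[0,t_*]$, and $\sup_{[t-2,t]}|u|\ge\eta$ whenever $T+2\le t\le t_*$.
\end{theo}

The second result says that the network obeys this equation for an exponentially long time. Let $A(s,t]$ be the number of long arrivals in $(s,t]$ divided by $N$, and set
\[
B(t):=D\,(A(0,t]-\alpha t),\qquad \tau:=\inf\{t\ge0:\ |U(t)|>1\},
\]
\[
E(t):=U(t)-B(t)+B(t-1)+k\int_0^2w(s)e^{U(t-s)}\,ds .
\]
For $\delta>0$, we denote by $\cB$ the event that $|U|\le\delta$ and $|B|\le\delta$ on $[0,8]$.

\begin{theo}\label{th:red}
There is an absolute constant $C_0$ with the following property. Let $k\in(2,3)$, $\eta\in(0,1)$ and $0<\beta\le\delta\le1/100$. Let $D$ be large enough in terms of these numbers, and assume \eqref{eq:param}, {\rm(H1)} and {\rm(H2)}. Then for every $N$, every initial law and every integer $L\ge10$, there is an event $\cG$ with
\[
\PP(\cG^c)\le C_D\,L\,\exp\Big(-\frac{\eta^2N}{40D^2}\Big),
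\]
where $C_D$ only depends on $D$, such that on $\cG\cap\cB$
\[
|B(t)-B(t-1)|\le\tfrac34\eta\quad\hbox{and}\quad|E(t)|\le C_0\delta,\qquad\forall\,t\in[8,\tau\wedge L].
\]
\end{theo}

Together they yield the main result.

\begin{theo}\label{th:main}
There exist $k\in(2,3)$ and $\beta_0,\delta_0,c>0$ such that the following holds for every $\beta\in(0,\beta_0]$ and every $D\ge D_0(\beta)$. Under \eqref{eq:param}, {\rm(H1)} and {\rm(H2)}, the stationary network satisfies
\begin{equation}\label{eq:main1}
\PP\Big(\sup_{0\le t\le8}|X(t)-\rho|\le\frac{\delta_0}D\Big)\le e^{-cN/D^2}
\end{equation}
for all large $N$, and
\begin{equation}\label{eq:main2}
\liminf_{N\to\infty}\ \Big[\PP(Q_1=Q_2=0)-\PP(Q_1=0)\,\PP(Q_2=0)\Big]>0 .
\end{equation}
In particular, the ansatz of Bramson, Lu and Prabhakar is false.
\end{theo}

Thus the small load assumption in the result of \cite{BLP2} for general disciplines cannot be removed. The theorem does not decide the ansatz for $D=2$, for FIFO itself or for processor sharing, and we give no explicit value of $D_0$.

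Oscillating mean field limits are known for other networks, such as the closed multiclass networks of Rybko, Shlosman and Vladimirov \cite{RSV}. Bena\"im and Le Boudec \cite{BL} stressed that uniqueness of a mean field equilibrium does not imply independence in equilibrium. The idea that widely different sizes and a suitable discipline can make the shortest queue a bad choice appears in \cite{B}, where it is used to produce large workloads.

Our linear analysis follows Mischler, Qui\~ninao and Weng \cite[Sections 3 and 4]{MQW}, who build on \cite{MS}. One splits the generator into a transport part and a rank one boundary part, iterates Duhamel's formula until the resolvent is integrable on vertical lines, and moves the contour. The nonlinearity is then treated as a source. In \cite{MQW} this gives relaxation to equilibrium, whereas here it isolates a pair of unstable modes.

Instability alone would not prove Theorem~\ref{th:main}, because a stationary law can concentrate at an unstable equilibrium to which the orbits return. This is why we need the nonlinear statement of Theorem~\ref{th:det}. With it we can compare the cost of starting the oscillation with the cost of stopping it, in the manner of Freidlin and Wentzell \cite{FW}.

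\smallskip
Section~\ref{sec:det} deals with the time elapsed equation and proves Theorem~\ref{th:det}. Section~\ref{sec:red} derives that equation from the network and proves Theorem~\ref{th:red}. The stationary regime is treated in Section~\ref{sec:stat}.

\section{The time elapsed equation}\label{sec:det}

\subsection{Spectral decomposition of the linear equation}

A hat denotes the Laplace transform and $*$ the convolution on $\R_+$. The function $\hat w(z)=(1-e^{-z})^2/z$ is entire and vanishes at $0$. The iterated Duhamel series for the linear part of \eqref{eq:lim} is
\[
R:=\sum_{j\ge1}(-kw)^{*j},\qquad \hat R=\frac{-k\hat w}{1+k\hat w}.
\]
We set $k_0:=3\pi/4\in(2,3)$, $\omega:=3\pi/2$ and $\kappa:=1+1/\omega$.

\begin{lem}\label{lem:lin}
There are $\gamma,C>0$ such that, for $k$ close to $k_0$,
\begin{equation}\label{eq:dec}
R(t)=2\,\Re e\,(p\,e^{\lambda t})+R_0(t),\qquad|R_0(t)|\le Ce^{-\gamma t},\qquad\forall\,t\ge0 .
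\end{equation}
The numbers $\lambda$ and $p$ depend smoothly on $k$. At $k=k_0$ they equal $i\omega$ and $1/(1-i\kappa)$. Moreover, $\mu:=\Re e\,\lambda>0$ for $k>k_0$.
\end{lem}

\begin{proof}
\step{Step 1. The spectrum.} For $\Re e\,z\ge-1$ we have $|\hat w(z)|\le14/|z|$. For $k\le3$, the zeros of $1+k\hat w$ in this half plane therefore lie in a fixed disc and are finite in number. A zero $iy$ with $y>0$ satisfies
\[
iy=4k\sin^2(y/2)\,e^{-iy}.
\]
This forces $e^{-iy}=i$, so that $y\in\omega+2\pi\{0,1,\dots\}$ and $k=y/2$. There is thus no imaginary zero for $k<k_0$, and the imaginary zeros for $k=k_0$ are exactly $\pm i\omega$.

There is no zero at all for $k=0$. By Rouch\'e's theorem, there is none with $\Re e\,z>0$ for $k<k_0$, and hence none for $k=k_0$. Since
\[
\frac{\hat w'}{\hat w}(i\omega)=\frac{2i}{1-i}-\frac1{i\omega}=-1+i\kappa,
\]
the zeros $\pm i\omega$ are simple. We can therefore fix $\gamma\in(0,1)$ such that, for $k$ close to $k_0$, the only zeros in $\{\Re e\,z\ge-\gamma\}$ are two simple zeros $\lambda,\bar\lambda$ close to $\pm i\omega$. The residue of $\hat R$ at $\lambda$ is $p=-\hat w(\lambda)/\hat w'(\lambda)$. Differentiating $1+k\hat w(\lambda)=0$ gives $d\lambda/dk=p/k$, whose real part is positive at $k_0$.

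\step{Step 2. The remainder.} The function $R+kw$ is continuous and exponentially bounded. Its transform $(k\hat w)^2/(1+k\hat w)$ is $\cO(|z|^{-2})$ at infinity in $\{\Re e\,z\ge-\gamma\}$, so the inverse Laplace integral converges absolutely. We move it to the line $\Re e\,z=-\gamma$, on which $|1+k\hat w|$ is bounded below uniformly for $k$ close to $k_0$. Collecting the two residues gives \eqref{eq:dec}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:det}}

We use the planar Poincar\'e normal form \cite[Section 3.5]{K}. Consider a vector field
\[
\lambda Z+\sum_{2\le j+l\le3}\frac{g_{jl}}{j!\,l!}\,Z^j\bar Z^l
\]
depending smoothly on a parameter, with $\lambda=i\omega\ne0$ at the critical value. Near that value, a change of variable $W=Z+(\hbox{terms of degree $2$ and $3$ in }Z,\bar Z)$, depending smoothly on the parameter, turns it into $\lambda W+c_1|W|^2W+\cO(|W|^4)$. At the critical value,
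\begin{equation}\label{eq:c1}
c_1=\frac i{2\omega}\Big(g_{20}g_{11}-2|g_{11}|^2-\frac13|g_{02}|^2\Big)+\frac{g_{21}}2 .
\end{equation}
In Steps 1 to 3, the constants are uniform for $k\ge k_0$ close to $k_0$.

\step{Step 1. A planar equation.} Set $F:=\xi+e^u-1-u$. Equation \eqref{eq:lim} is equivalent to $u=\xi+R*F$. By Lemma~\ref{lem:lin},
\[
u=\xi+Y+v,\qquad Y:=Z+\bar Z,\qquad v:=R_0*F,
\]
where $Z'=\lambda Z+pF$ and $Z(0)=0$. We extend $Z$ and $F$ by $0$ to negative times.

Fix $t$ and let $m$ and $\xi^*$ be the suprema of $|Z|$ and $|\xi|$ on $[0,t]$. Assume that both are at most a small constant $r_0$. The function $v$ is continuous and vanishes at $0$. As long as $|u|\le1$, it satisfies
\[
\sup|v|\le C\xi^*+C(\xi^*+2m+\sup|v|)^2 .
\]
A continuity argument then gives, on $[0,t]$,
\begin{equation}\label{eq:first}
u=Y+\cO(m^2+\xi^*),\qquad F=\tfrac12Y^2+\cO(m^3+\xi^*).
\end{equation}
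Since $\mu\ge0$, the equation for $Z$ implies
\begin{equation}\label{eq:rot}
Z(t-s)=e^{-\lambda s}Z(t)+\cO\big(s\,(m^2+\xi^*)\big),\qquad\forall\,s\ge0 .
\end{equation}
We insert \eqref{eq:first} and \eqref{eq:rot} in $v=R_0*F$ and use the decay of $R_0$. At time $t$ this gives $v=v_2+\cO(m^3+\xi^*)$, with
\[
v_2:=\Re e\,\big(\hat R_0(2\lambda)Z^2\big)+\hat R_0(2\mu)|Z|^2 .
\]
Expanding $F$ to third order, we obtain
\begin{equation}\label{eq:planar}
Z'=\lambda Z+p\big(\tfrac12Y^2+Yv_2+\tfrac16Y^3\big)+\cO(m^4+\xi^*).
\end{equation}

\step{Step 2. The sign of the cubic term.} The coefficients of \eqref{eq:planar} are smooth in $k$, because
\[
\hat R_0(z)=\hat R(z)-\frac p{z-\lambda}-\frac{\bar p}{z-\bar\lambda}.
\]
At $k=k_0$ we have $g_{20}=g_{11}=g_{02}=p$ and, since $\hat R(0)=0$,
\[
\frac{g_{21}}2=p\Big(\frac12+\frac{\hat R_0(2i\omega)}2+\hat R_0(0)\Big)
=p\Big(\frac{1+\hat R(2i\omega)}2-\frac{ip}{2\omega}+\frac{7i\bar p}{6\omega}\Big).
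\]
The last two terms cancel the first term of \eqref{eq:c1}. Furthermore $k_0\hat w(2i\omega)=-i$, so that $1+\hat R(2i\omega)=(1+i)/2$. Therefore
\[
c_1=\frac{1+i}{4(1-i\kappa)},\qquad \Re e\,c_1=\frac{1-\kappa}{4(1+\kappa^2)}<0 .
\]
Hence $\ell:=-\Re e\,c_1$ is bounded below by a positive constant near $k_0$. Let $q:=|W|$ and $q^*(t):=\max_{[0,t]}q$. After decreasing $r_0$, we have $|Z|/2\le q\le2|Z|$. As long as $m,\xi^*\le r_0$, we also have almost everywhere
\begin{equation}\label{eq:amp}
|q'-\mu q+\ell q^3|\le C_1\big((q^*)^4+\xi^*\big),
\end{equation}
for some constant $C_1\ge1$.

\step{Step 3. A trapping annulus.} Set $a:=\sqrt{\mu/\ell}$, which tends to $0$ as $k\downarrow k_0$, and $\eta:=a^4$. We take $k>k_0$ so close to $k_0$ that $\mu\le1$, $4a<r_0$ and $17C_1a^4\le\mu a/5$. If $2\sigma\le\eta$, then $\xi^*\le\eta$ throughout.

By \eqref{eq:amp}, $q'<0$ when $q$ and $q^*$ are close to $2a$. Since $q(0)=0$, we get $q\le2a$ and $|Z|\le4a$ on all of $[0,t_*]$. Then \eqref{eq:first} gives $u=\cO(a)$.

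Similarly, $q'>0$ when $q$ is close to $a/4$, because $\mu q-\ell q^3=15\mu a/64$ at that value. Once $q\ge a/4$, this inequality thus persists. At any such time $t\ge2$, choose $s\in[0,2]$ so that $e^{-\lambda s}Z(t)$ is real. By \eqref{eq:first} and \eqref{eq:rot},
\[
|u(t-s)|\ge e^{-2\mu}a/4-Ca^2 .
\]
We now fix $k$ so close to $k_0$ that these estimates give $|u|\le1/2$ and $|u(t-s)|\ge\eta$.

\step{Step 4. Entering the annulus.} It remains to find $T$ such that $q$ reaches $a/4$ by time $T$ if $t_*\ge T$. Set $K:=4C_1/\mu$. Up to time $T$ we have $\xi^*\le2\sigma$, and \eqref{eq:amp} gives
\begin{equation}\label{eq:grow}
q'\ge\mu q/2\qquad\hbox{whenever}\quad\max(q^*/2,\,2K\sigma)\le q\le a/4 .
\end{equation}
We have $\hat h(\lambda)=\hat w(\lambda)/\lambda\ne0$. Choose $T_1\ge2$ with $|p\,\hat h(\lambda)|e^{\mu T_1}\ge9K$, and set $T:=T_1+(2/\mu)\log(1/\sigma)$.

Gronwall's lemma applied to \eqref{eq:lim} gives $u=\cO(\sigma)$ on $[0,T_1]$, and so $F=\sigma h+\cO(\sigma^2)$ there. Consequently
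\[
Z(T_1)=\sigma p\,\hat h(\lambda)e^{\lambda T_1}+\cO(\sigma^2).
\]
For small $\sigma$, the function $q$ therefore reaches $4K\sigma<a/4$ by time $T_1$. From the first such time on, \eqref{eq:grow} shows that $q=q^*$ grows at rate at least $\mu/2$ until it reaches $a/4$. This happens by time $T$. \qed

\section{From the network to the time elapsed equation}\label{sec:red}

In this section $k,\eta,\beta,\delta$ are as in Theorem~\ref{th:red}, and $D$ is large in terms of them. The letter $C$ denotes absolute constants, and $C_\beta$ denotes constants that only depend on $\beta$. All processes are right continuous.

\subsection{Construction and probabilistic estimates}\label{sec:construction}

Let $s_n$ be the fraction of queues with at least $n$ jobs, so that $s_1=X$. An arriving job joins a given queue of length $n$ with probability $r(n)/N$, where
\[
r(n):=\frac{s_n^D-s_{n+1}^D}{s_n-s_{n+1}}\in[s_n^{D-1},\,Ds_n^{D-1}].
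\]
We attach to each server $i$ a Poisson process $\Pi_i$ of points $(t,y,S)\in\R\times(0,D]\times(0,\infty)$, with intensity $dt\,dy\,(\alpha G_1+MG_0)(dS)$. These processes are independent of each other and of the initial state. A point with $t>0$ becomes a job of size $S$ at server $i$ if its \emph{mark} $y$ is at most $r(Q_i)$, evaluated just before $t$. This constructs the network.

The rates $r(Q_i)$ sum to $N$. Hence the long arrivals form a Poisson process of rate $\alpha N$, whose increments are independent of the past of the network. Let $O(s,t]$ be the number of overflows in $(s,t]$ divided by $N$. Overflows have intensity $N\alpha X^D$, and
\begin{equation}\label{eq:int}
D\alpha X^D=k\Big(1+\frac U{D\alpha}\Big)^D=ke^U+o(1)\qquad\hbox{as }D\to\infty,
\end{equation}
uniformly for $|U|\le1$. In that range, $0.7/D\le X^D\le9/D$.

If the queues are sampled without replacement, $r(n)$ and the overflow probability change by $\cO(1/N)$ for fixed $D$. We still have $r(n)\le D$, and the rates still sum to $N$. All the estimates below then hold for large $N$, and so does Theorem~\ref{th:main}.

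Set
\[
r_-:=\frac1{2D},\qquad r_+:=\frac{40}{\beta D},\qquad\zeta:=D^5\varepsilon=D^{-8}.
\]
A point is called \emph{low} if its mark is at most $r_+$. We write $n_i(t)$ for the number of low long points of $\Pi_i$ in the window $[t-5,t]$. Server $i$ is \emph{regular at time $t$} if $\Pi_i$ has the following five properties.
\begin{itemize}
\item[(R1)] The window contains at most $D^5$ points.
\item[(R2)] No two points of the window are separated by a time belonging to $[0,\zeta]\cup[1,1+\zeta]$. No point of the window is separated from $t$ by such a time.
\item[(R3)] We have $n_i(t)\le1$, and no long point of the window has mark at most $D^{-2}$.
\item[(R4)] Every subinterval of the window of length $\beta$ contains a short point with mark at most $r_-$.
\item[(R5)] For all $s\in[t-2,t]$ and $x\ge3$, the low points in $(s-x,s]$ have total size at most $x-5/4$.
\end{itemize}
Regularity only depends on $\Pi_i$, so it is independent across servers. By (R1), any set of points of the window that contains exactly $j$ long ones has total size in $[j,j+\zeta]$.

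Finally, let $\cJ(t)$ be the set of servers that are busy throughout $[1,t]$. This set decreases with $t$, and it carries the memory of the initial state.

\begin{lem}\label{lem:good}
There is an event $\cG$, with the probability stated in Theorem~\ref{th:red}, on which the following hold.
\begin{itemize}
\item[(G1)] $|B(t)-B(s)|\le3\eta/4$ for $0\le s\le t\le L$ with $t-s\le1$.
\item[(G2)] $|D\,O(s,t]-k\int_s^te^U|\le4\delta$ for $0\le s\le t\le\tau\wedge L$ with $t-s\le1$.
\item[(G3)] For every $t\in[0,L]$, the sum of $1+n_i(t)$ over the servers that are not regular at $t$ is at most $\delta N/D$.
\item[(G4)] If $\#\cJ(4)\le10N/D$, then the servers of $\cJ(4)$ have in total at most $\delta N/D$ low long points in $(4,6]$.
\end{itemize}
\end{lem}

\begin{proof}
\step{Step 1. Properties (G1) and (G2).} We use Bernstein's inequality for counting processes \cite[Appendix B]{SW}. If a continuous compensator increases by at most $b$ on an interval, then the probability that the compensated process moves by $y$ or more from its initial value during that interval is at most
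\begin{equation}\label{eq:bern}
2\exp\big(-y^2/(2b+2y/3)\big).
\end{equation}
We apply this on each interval $[j,j+1]\subset[0,L]$. For the long arrivals, take $b=N$ and $y=\eta N/(4D)$, which gives at most $2e^{-\eta^2N/(40D^2)}$. For the overflows stopped at $\tau$, take $b=9N/D$ and $y=\delta N/D$, which gives at most $2e^{-\delta^2N/(19D)}\le2e^{-N/D^2}$.

An increment over a time at most $1$ is a combination of at most three increments of this kind. Together with \eqref{eq:int}, this yields (G1) and (G2).

\step{Step 2. Property (G3).} Fix a time interval $J$ of length $\zeta$, with right endpoint $t'$. We bound the probability that server $i$ fails to be regular at some $t\in J$. All the windows concerned lie in $[t'-6,t']$, and $\Pi_i$ has rate at most $2D^3$.

Markov's inequality gives the bound $CD^{-2}$ for (R1). Counting the expected number of pairs and of points gives $CD^6\zeta=CD^{-2}$ for (R2). The bound for (R3) is $C(r_+^2+D^{-2})$. For (R4), we use $Mr_-=D/2$ and a partition into intervals of length $\beta/2$, which gives $C\beta^{-1}e^{-\beta D/4}$.

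Suppose that (R5) fails for some $s$ and $x$. There are two cases. In the first case, the short points in $(s-x,s]$ have total size more than $x/8$. Then for some $x'\in[x,2x]$, those in $(t'-x',t']$ have total size more than $x'/16$. By the maximal ergodic inequality, this has probability at most $16MD\varepsilon$.

In the second case, the number $n$ of low long points in $(s-x,s]$ satisfies
\[
(1+\varepsilon)n>7x/8-5/4\ge11x/24 .
\]
Then $n\ge2$ and $x<3n$, so there are at least $n$ low long points in $[t'-3n-3,t']$. The probability of this is at most
\[
\sum_{n\ge2}\frac{((3n+3)r_+)^n}{n!}\le Cr_+^2 .
\]
The total probability is therefore at most $C_\beta D^{-2}$.

Let $n_i'$ be the number of low long points in $[t'-6,t']$. Set $V_i:=1+n_i'$ if server $i$ fails to be regular at some $t\in J$, and $V_i:=0$ otherwise. The $V_i$ are independent, and
\[
\EE\,e^{V_i}\le1+e^2\,\PP(V_i>0)+\EE\big[e^{1+n_i'};\ n_i'\ge2\big]\le1+C_\beta D^{-2}.
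\]
Hence
\[
\PP\Big(\sum_iV_i>\delta N/D\Big)\le\exp\big(C_\beta N/D^2-\delta N/D\big)\le e^{-N/D^2}.
\]
We obtain (G3) by covering $[0,L]$ with $LD^8$ intervals $J$.

\step{Step 3. Property (G4).} Condition on the past at time $4$, and assume that $\#\cJ(4)\le10N/D$. The number of points in (G4) is then Poisson, with mean at most $20r_+N/D\le C_\beta N/D^2$. The same exponential bound applies.
\end{proof}

\subsection{Busy periods}

For the rest of the section we argue pathwise on $\cG$.

\begin{lem}\label{lem:rates}
Just before any time in $(1,\tau\wedge L]$, we have
\[
r_-\le r(1)\le r_+,\qquad r(n)\le D^{-2}\quad\hbox{for all }n\ge2 .
\]
In particular, every job that joins a busy server at such a time is a low point.
\end{lem}

\begin{proof}
Let $1\le t<\tau\wedge L$. Consider the long jobs that arrive at an idle server during $(t-\beta/2,t]$. They lie at distinct servers and are still there at time $t$. Discard the servers that receive an overflow in this interval, and those that are not regular at $t$. By (G1)--(G3), the fraction of servers that remain is at least
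\[
A(t-\beta/2,t]-2\,O(t-\beta/2,t]-\delta/D\ge\alpha\beta/2-C/D\ge\beta/4 .
\]
At a remaining server, all later arrivals up to time $t$ are short. By (R2), they are more than $\zeta\ge\varepsilon$ apart from each other and from $t$. By (H1) and induction, each of them finds the long job alone, and leaves before the next arrival and before $t$. Such a server therefore has exactly one job at time $t$.

We have shown that $s_1-s_2\ge\beta/4$. It follows that $X^{D-1}\le r(1)\le4X^D/\beta$, and that $r(n)\le D(1-\beta/4)^{D-1}$ for $n\ge2$. The bounds on $X^D$ give the result.
\end{proof}

Fix $t$. Let $b_i:={\bf 1}_{Q_i(t)\ge1}$, and let $d_i$ be the number of long jobs that arrive in $(t-1,t]$ and find server $i$ idle. Such a job is still present at time $t$, so $0\le d_i\le b_i\le1$. By the definitions,
\begin{equation}\label{eq:count}
\frac DN\sum_i(b_i-d_i)=U(t)-B(t)+B(t-1)+D\,O(t-1,t].
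\end{equation}
Let $o_i^-$ and $o_i^+$ be the numbers of overflows at server $i$ during the respective intervals
\[
I^-:=(t-2+4\beta,\,t-1],\qquad I^+:=(t-2-\beta,\,t-1+4\beta].
\]

\begin{lem}\label{lem:busy}
Let $6\le t\le\tau\wedge L$. If server $i$ is regular at $t$ and $i\notin\cJ(t-2)$, then
\[
o_i^-\le b_i-d_i\le o_i^+ .
\]
\end{lem}

\begin{proof}
\step{Step 1. Shape of a busy period.} Consider a busy period of server $i$ that contains some time $s\in[t-2,t]$, and follow it up to time $t$. Since $i\notin\cJ(t-2)$, it starts at a time $a>1$. Its first job has size at most $1+\varepsilon$, and its other jobs are low points by Lemma~\ref{lem:rates}. The work that arrives in $[a,s]$ exceeds $s-a$, so (R5) forces $s-a<3$. Thus $a$ lies in the window.

If the first job is short, (R2) shows that it is the only job of the period and that the period does not contain $t$. If the first job is long, (R3) shows that the period has at most one more long job.

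\step{Step 2. A second long job comes early.} Suppose that a second long job arrives at a time $a'\le t$. We claim that
\begin{equation}\label{eq:early}
a'\le a+4\beta .
\end{equation}
The server is busy until $a'$, so $a'-a\le1+\zeta$ by (R1). Then $a'-a<1$ by (R2), and the first long job is still present at time $a'$.

Assume that $a'>a+4\beta$. The short jobs take at most $\zeta$ units of service in total. By time $a+2\beta+\zeta$, the first long job has therefore received at least $2\beta$. By (H2), no job leaves the queue between that time and $a'$.

By (R4), there is a short point with mark at most $r_-$ in $(a+2\beta+\zeta,\,a+4\beta)$. Either the queue already has two or more jobs at that moment, or the point is accepted by Lemma~\ref{lem:rates}. In both cases the queue has at least two jobs just before $a'$. By Lemma~\ref{lem:rates} again, the long point at $a'$ has mark at most $D^{-2}$. This contradicts (R3) and proves \eqref{eq:early}.

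\step{Step 3. The two inequalities.} By (R3), $o_i^-\le1$. Suppose that an overflow occurs at $a'\in I^-$. By \eqref{eq:early}, its busy period starts at a time $a\in(t-2,t-1)$. This period contains two long jobs, so it lasts beyond $t$. Hence $b_i=1$ and $d_i=0$.

Conversely, suppose that $b_i=1$ and $d_i=0$. The busy period containing $t$ starts with a long job, at a time $a\le t-1$. By (R2), $t-a>1+\zeta$. By (R1), the period then contains a second long job, arriving at some time $a'\le t$. It has no third one, so $t-a<2+\zeta$. Together with \eqref{eq:early}, this gives $a'\in I^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:red}}

The bound on $B$ is (G1). We work on $\cG\cap\cB$, where $\tau>8$.

\step{Step 1. The equation up to a memory term.} Let $6\le t\le\tau\wedge L$. Since $\beta\le\delta$, property (G2) gives
\[
\frac DN\sum_io_i^\pm=k\int_{t-2}^{t-1}e^U+\cO(\delta),\qquad D\,O(t-1,t]=k\int_{t-1}^te^U+\cO(\delta),
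\]
with absolute constants. By \eqref{eq:count}, for either choice of sign,
\begin{equation}\label{eq:E}
E(t)=\frac DN\sum_i(b_i-d_i-o_i^\pm)+\cO(\delta).
\end{equation}
We use the sign $+$ for an upper bound and the sign $-$ for a lower bound. Lemma~\ref{lem:busy} handles the regular servers outside $\cJ(t-2)$. For all other servers we use $0\le b_i-d_i\le1$ and $o_i^-\le n_i(t)$, together with (R3) and (G3). The result is
\begin{equation}\label{eq:EJ}
|E(t)|\le C\delta+\frac DN\,\#\cJ(t-2).
\end{equation}

\step{Step 2. The memory term is small.} At time $4$, every server of $\cJ(4)$ has $b_i-d_i=1$. By \eqref{eq:count}, (G2) and the definition of $\cB$, it follows that $\#\cJ(4)\le10N/D$. So (G4) applies.

At time $6$, every server of $\cJ(6)\subset\cJ(4)$ has $b_i-d_i=1$, while (G4) gives $\sum_{i\in\cJ(4)}o_i^-\le\delta N/D$. We treat the servers outside $\cJ(4)$ as in Step 1. Then \eqref{eq:E} yields
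\[
E(6)\ge\frac DN\,\#\cJ(6)-C\delta .
\]
On the other hand, $|E(6)|\le C\delta$ on $\cB$, because $\int w=0$. Hence $\#\cJ(6)\le C\delta N/D$. For $t\ge8$ we have $\cJ(t-2)\subset\cJ(6)$, and \eqref{eq:EJ} ends the proof. \qed

\section{The stationary regime}\label{sec:stat}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We start the network from its stationary law.

\step{Step 1. Choice of the parameters.} Take $k,\eta,\sigma_0$ from Theorem~\ref{th:det} and set $c_0:=\eta^2/40$. Fix $\sigma\in(0,\sigma_0)$ with $\sigma^2\le c_0/4$, and let $T$ be the corresponding time. Next choose $\delta\le1/100$ such that $(C_2+2)\delta\le\sigma^2$, where $C_2$ is the absolute constant in \eqref{eq:xi} below. In particular $\delta<\eta$. Set $\beta_0:=\delta$ and $\delta_0:=\delta/2$.

Let $\beta\le\beta_0$. Take $D$ so large that Theorem~\ref{th:red} applies and that $\alpha>2/3$, $\rho<1$ and $\rho-\alpha\le\delta_0/D$. From now on only $N$ varies. We write
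\[
\nu:=N/D^2,\qquad L:=\lceil e^{c_0\nu/2}\rceil .
\]

\step{Step 2. The cost of starting the oscillation.} Set $\tilde B(t):=B(8+t)-B(8)$ for $t\ge0$ and $\tilde B(t):=0$ for $t<0$. The event
\[
\cK:=\Big\{\sup_{0\le t\le T}|\tilde B(t)-\sigma\min(t,1)|\le\delta\Big\}
\]
only involves the long arrivals after time $8$, so it is independent of $\cB$.

Let $\PP'$ be the law of these arrivals when their rate on $(8,9]$ is raised to $N(\alpha+\sigma/D)$. By the law of large numbers, $\PP'(\cK)\to1$. The relative entropy $H$ of $\PP'$ with respect to the original law is at most $\sigma^2\nu/(2\alpha)$. The entropy inequality
\[
\PP'(\cK)\,\log\frac1{\PP(\cK)}\le H+\log2
\]
therefore gives, for large $N$,
\begin{equation}\label{eq:kick}
\PP(\cK)\ge e^{-\sigma^2\nu}\ge e^{-c_0\nu/4}.
\end{equation}

\step{Step 3. The oscillation lasts until time $L$.} We work on $\cB\cap\cK\cap\cG$. Set $u(t):=U(8+t)$ for $0\le t\le t_*:=(\tau\wedge L)-8$, and $u(t):=0$ for $t<0$. Define $\xi$ by \eqref{eq:lim}. On $\cB$, the values of $U$ and $B$ before time $8$ contribute $\cO(\delta)$. Theorem~\ref{th:red} thus gives
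\begin{equation}\label{eq:xi}
|\xi(t)-\tilde B(t)+\tilde B(t-1)|\le C_2\delta,\qquad\forall\,t\in[0,t_*],
\end{equation}
with an absolute constant $C_2$.

For $t\le T$, the definition of $\cK$ gives $|\xi-\sigma h|\le(C_2+2)\delta\le\sigma^2$. For $t>T$, we have $|\xi|\le3\eta/4+C_2\delta\le\eta$. So Theorem~\ref{th:det} applies. It gives $|U(\tau\wedge L)|\le1/2$, and hence $\tau>L$ by right continuity. Its second conclusion shows that $\cB\cap\cK\cap\cG$ is contained in
\[
\cE:=\Big\{\sup_{[0,8]}|U|\le\delta,\ \hbox{ and }\sup_{[t-2,t]}|U|\ge\eta\ \hbox{ for all }t\in[T+10,L]\Big\}.
\]

\step{Step 4. Proof of \eqref{eq:main1}.} Consider the translates of $\cE$ by the times $j(T+10)\in[0,L-2]$, where $j$ is an integer. They are pairwise disjoint, because $\delta<\eta$. By stationarity they have the same probability, so $\PP(\cE)\le(T+10)/(L-2)$. It follows that
\[
\PP(\cB)\,\PP(\cK)\le\PP(\cE)+\PP(\cG^c)\le\frac{T+10}{L-2}+C_DLe^{-c_0\nu}=\cO(e^{-c_0\nu/2}).
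\]
By \eqref{eq:kick}, $\PP(\cB)=\cO(e^{-c_0\nu/4})$.

Since $\rho-\alpha\le\delta_0/D$, the event in \eqref{eq:main1} is contained in $\cB\cup\{\sup_{[0,8]}|B|>\delta\}$. By \eqref{eq:bern}, the second event has probability at most $2e^{-\delta^2\nu/17}$. This proves \eqref{eq:main1}, with $c:=\min(c_0/5,\,\delta^2/18)$.

\step{Step 5. Proof of \eqref{eq:main2}.} The total workload increases during $[0,t]$ by the arriving work minus $N\int_0^tX$. It is stationary and finite, so this increase divided by $t$ tends to $0$ in probability. Thus $t^{-1}\int_0^tX\to\rho$ in probability, and $\EE X(0)=\rho$.

Set $\theta:=\delta_0/(2D)$. Choose an integer $n\ge16(\alpha+M)/\theta$, and let $t_j:=8j/n$ for $0\le j\le n$. With probability tending to $1$, each interval $(t_j,t_{j+1}]$ contains at most $\theta N$ arrivals. Only an arrival can increase $X$, and it does so by at most $1/N$. On that event we therefore have
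\[
X(t_{j+1})-\theta\le X(t)\le X(t_j)+\theta,\qquad\forall\,t\in[t_j,t_{j+1}].
\]
By \eqref{eq:main1}, with probability tending to $1$ there is some $j$ with $|X(t_j)-\rho|>\theta$. Stationarity gives
\[
\liminf_{N\to\infty}\operatorname{Var}X(0)\ge\frac{\theta^2}{n+1}>0 .
\]
Finally, by exchangeability,
\[
\operatorname{Var}X(0)=\frac{\rho(1-\rho)}N+\frac{N-1}N\,\Big[\PP(Q_1=Q_2=0)-\PP(Q_1=0)\,\PP(Q_2=0)\Big],
\]
and \eqref{eq:main2} follows.
\end{proof}

\end{document}
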